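\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\MOM}{\mathrm{MOM}_K}
\newcommand{\Var}{\mathrm{Var}}

\title{The exact rate of MOM minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A MOM minimizer minimizes the median-of-means estimate of the risk. Lecu\'e, Lerasle and Mathieu proved that it attains the slow rate $N^{-1/2}$ on heavy-tailed and corrupted data, and left open whether it attains fast rates. We prove a localized risk bound for this estimator that contains theirs and still needs only second moments. Under a Bernstein condition with exponent $\beta$, in dimension $d$, with $o$ outliers and confidence parameter $x$, the best number of blocks gives the excess risk
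\[
\Big(\frac dN\Big)^{\frac1{2-\beta}}+\Big(\frac{s(s+d)}{N^2}\Big)^{\frac1{4-\beta}},\qquad s=o+x .
\]
We prove matching lower bounds, for every number of blocks, in linear classification with the hinge loss. For $\beta=1$, the exact rate is therefore $N^{-2/3}$ as soon as one outlier is allowed. Finally, we show that iterating MOM minimization on recentered losses restores the fast rate.
\end{abstract}

\section{Introduction}

Empirical risk minimization with an unbounded loss, such as the hinge or the logistic loss, is unreliable when the inputs are heavy-tailed or corrupted. Lecu\'e, Lerasle and Mathieu \cite{LLM} proposed a simple remedy: split the $N$ data into $K$ blocks and minimize the median of the $K$ empirical risks. Their main result \cite[Theorem 2]{LLM} concerns an $L$-Lipschitz loss, a class $F$ bounded by $\theta_2$ in $L^2$ with Rademacher complexity $\cR(F)$, and fewer than $K/4$ outliers. It bounds the excess risk of this \emph{MOM minimizer}, with high probability, by a multiple of
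\begin{equation}\label{eq:slow}
L\max\Big(\frac{\cR(F)}N,\ \theta_2\sqrt{\frac KN}\Big).
\end{equation}
The authors point out that their proof cannot be localized, because the median is not linear. They also report simulations suggesting that fast rates hold nevertheless under a margin condition.

Later work has obtained faster rates by changing the estimator. Tournaments \cite{LM} and minmax MOM estimators \cite{LL,CLL} take medians of \emph{differences} of losses and reach the optimal fast rates. Closest to this paper, Mathieu and Minsker \cite{MM} minimize a smooth M-estimate of the block risks, tuned by a scale parameter. Under second moments, their bound adds a term $C(F,P)(xN^{-2/3}+(o/N)^{2/3})$ to the usual localized rate, where $o$ is the number of outliers and $e^{-x}$ the failure probability. They obtain the exponent $3/4$ under fourth moments, and the optimal rate with a two-step procedure. Their proof linearizes the M-estimate and explicitly excludes the median, as does the asymptotic theory of \cite{MinskerAN}. For the MOM minimizer itself, the bounds we know of follow from uniform deviation inequalities \cite{LLM,LSC,HP}, and so cannot go below $N^{-1/2}$.

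In this paper, we determine the rate of the MOM minimizer. Theorem~\ref{thm:main} is a localized version of \eqref{eq:slow}. It requires no convexity, no envelope and no small ball condition, and the outliers may be adversarial. In dimension $d$, under the usual Bernstein condition, it gives an excess risk of order
\begin{equation}\label{eq:intro}
\frac{K+d}N+\sqrt{\frac dN}\Big(\frac KN\Big)^{1/4}+\frac{o+x}{\sqrt{NK}} .
\end{equation}
Theorem~\ref{thm:lower} shows that each term is necessary, and both results cover all Bernstein exponents. For fixed $d$, $o$ and $x$, the best choice is $K\asymp N^{1/3}$, far more blocks than \eqref{eq:slow} suggests, and the rate is $N^{-2/3}$. Theorem~\ref{thm:fixed} gives one fixed bounded problem on which no choice of $K$ does better.

The proof rests on the following observation. Let $v$ be the standard deviation of a block risk of the oracle. Whether the median moves by $\delta\le v$ is decided mostly by the blocks lying within $\delta$ of it, and these contain about $N\delta/v$ data. We show that lying near the median hardly affects the excess losses on a block, because each half of the block is independent of the other half. At accuracy $\delta$, the MOM minimizer thus behaves like an empirical risk minimizer with $N\delta/v$ data.

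The exponent $2/3$ has two precedents. For $K=N$ and the square loss, the MOM minimizer is the least median of squares estimator, whose cube-root asymptotics are studied in \cite{KP}. For the estimation of a single mean, normal approximation of the block means is used in \cite{MinskerD,MinskerU}, and de Juan and Mazuelas \cite{dJM} show that the contamination bias of MOM is of order $(o/N)^{2/3}$ for sub-exponential laws.

Section~\ref{sec:setting} describes the setting. Section~\ref{sec:results} states the upper and lower bounds. Section~\ref{sec:recenter} presents the recentered procedure. All proofs are in Section~\ref{sec:proofs}.

\section{Setting}\label{sec:setting}

\subsection{MOM minimization on corrupted datasets}

Let $Z_i=(X_i,Y_i)$, $i\le N$, be i.i.d.\ with law $P$ on $\mathcal X\times\{-1,1\}$. We call them the \emph{clean} data. The \emph{observed} data are obtained by replacing at most $o$ of them with arbitrary points. The positions and values of these outliers may depend on the clean data. This includes the model of \cite{LLM}.

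Let $F$ be a class of real functions on $\mathcal X$ and let $\ell_f$ be the loss of $f\in F$. Let $f^*$ minimize $P\ell_f$ over $F$. The excess loss and the excess risk are
\[
\cL_f=\ell_f-\ell_{f^*},\qquad \cE(f)=P\cL_f .
\]
Fix a partition $B_1,\dots,B_K$ of $\{1,\dots,N\}$ into blocks of size $n=N/K$. We assume that $K$ divides $N$, which can be arranged by discarding fewer than half of the data. Put $\kappa=\lceil K/2\rceil$. For a function $g$, $\MOM(g)$ is the $\kappa$-th smallest of the $K$ block means of $g$ on the observed data. A MOM minimizer is any
\[
\hat f\in\operatorname*{argmin}_{f\in F}\MOM(\ell_f).
\]
To avoid measurability issues, all classes are assumed to be pointwise separable.

\subsection{Main assumptions}

The general bound needs only the following assumption.

\begin{Assumption}\label{ass:L2}
$\ell_f\in L^2(P)$ for all $f\in F$, and $o\le(1/2-\gamma)K$ for some $\gamma\in(0,1/2]$.
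\end{Assumption}

The loss of the oracle enters the bound through two scales.

\begin{Definition}
Let $\xi,\xi'$ be independent copies of $\ell_{f^*}(Z_1)$. Set
\[
\sigma^2=\Var(\xi),\qquad \tau=\min\big\{t\ge0:\ \E\big[(\xi-\xi')^2I\{|\xi-\xi'|\le t\}\big]\ge\sigma^2\big\},\qquad v=\sigma\sqrt{\frac KN}.
\]
\end{Definition}

Since $\E(\xi-\xi')^2=2\sigma^2$, the number $\tau$ is always finite. It does not depend on $N$ or $K$, and $\tau\ge\sigma$. If $\xi$ takes its values in an interval, then $\tau$ is at most the length of that interval.

\begin{Definition}
For a class $G\subset L^2(P)$ and independent Rademacher variables $\eps_i$, set
\[
D(G)=\sup_{g\in G}\Var(g(Z_1))^{1/2},\qquad \cR_M(G)=\E\sup_{g\in G}\Big|\sum_{i=1}^M\eps_ig(Z_i)\Big| .
\]
For $\delta>0$, the localized excess loss class is
$G_\delta=\big\{\delta\cL_f/\max(\delta,\cE(f)):\ f\in F\big\}$.
\end{Definition}

To obtain explicit rates, we use a Bernstein condition in finite dimension.

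\begin{Assumption}\label{ass:B}
The set $F-f^*$ spans a space of dimension at most $d$. There are $L,b>0$ and $\beta\in[0,1]$ such that, for all $f,f'\in F$, $|\ell_f-\ell_{f'}|\le L|f-f'|$ pointwise and
\[
\|f-f^*\|_{L^2}^2\le b\,\cE(f)^\beta .
\]
\end{Assumption}

\section{Theoretical guarantees}\label{sec:results}

\subsection{Upper bounds}

\begin{Th}\label{thm:main}
Grant Assumption~\ref{ass:L2}. There are $c,C>0$, depending only on $\gamma$, such that the following holds. Let $\delta>0$ and $\alpha=\min(1,\delta/v)$, with $\alpha=1$ if $v=0$. Suppose that
\begin{equation}\label{eq:cond}
\max\bigg\{D(G_\delta)\sqrt{\frac KN},\ \ \max_{\alpha N\le M\le N}\frac{\cR_M(G_\delta)}{\sqrt{\alpha NM}},\ \ \min\Big(v,\ \frac{\tau K}N+\frac{vo}K\Big)\bigg\}\le c\,\delta .
\end{equation}
Then, with probability at least $1-Ce^{-c\alpha K}$, every MOM minimizer satisfies $\cE(\hat f)\le\delta$.
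\end{Th}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:pmain}.

\begin{Remark}
Let $\ell_f=\varphi(Yf(X))$ with $\varphi$ $L$-Lipschitz, and let $\|f\|_{L^2}\le\theta_2$ on $F$. Then $\sigma\le L\theta_2$ and $D(G_\delta)\le2L\theta_2$. By contraction, $\cR_N(G_\delta)\le4L\cR(F)$, with $\cR(F)$ as in \cite{LLM}. If $\delta$ is a large multiple of \eqref{eq:slow}, then $\alpha=1$ and \eqref{eq:cond} holds. Theorem~\ref{thm:main} therefore contains \eqref{eq:slow}, up to constants. Its main content is the range $\delta<v$.
\end{Remark}

Under Assumption~\ref{ass:B}, the rate is $\Psi=\psi_1+\dots+\psi_5$, where
\begin{gather*}
\psi_1=\Big(\frac KN\Big)^{\frac1{2-\beta}},\qquad
\psi_2=\Big(\frac dN\Big)^{\frac1{2-\beta}},\qquad
\psi_3=\Big(\frac{dv}N\Big)^{\frac1{3-\beta}},\\
\psi_4=v\,\frac{o+x}K,\qquad
\psi_5=\min\Big(v,\frac{\tau K}N\Big).
\end{gather*}
For $\beta=1$ and $\sigma,\tau$ of order one, this is \eqref{eq:intro}.

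\begin{Th}\label{thm:rate}
Grant Assumptions~\ref{ass:L2} and~\ref{ass:B}. There are $c,C>0$, depending only on $\gamma$ and $bL^2$, such that for all $1\le x\le K$, with probability at least $1-Ce^{-cx}$, every MOM minimizer satisfies $\cE(\hat f)\le C\Psi$.
\end{Th}

\begin{Cor}\label{cor:opt}
Grant Assumption~\ref{ass:B} and let $\ell_{f^*}\in L^2(P)$. Let $x\ge1$, $s=o+x\le N/3$ and
\[
\delta_*=\Big(\frac{s(s+d)}{N^2}\Big)^{\frac1{4-\beta}},\qquad K=\Big\lceil\max\Big(3s,\frac{s^2}{N\delta_*^2}\Big)\Big\rceil .
\]
With probability at least $1-Ce^{-cx}$, we have $\cE(\hat f)\le C(\psi_2+\delta_*)$, where $c,C$ depend only on $bL^2,\sigma,\tau$. Conversely, when $\sigma=1$, we have $\Psi\ge c(\psi_2+\delta_*)$ for every $K$.
\end{Cor}

Both statements are proved in Section~\ref{sec:prate}. For fixed $d$ and $s$, the rate is $N^{-2/(4-\beta)}$. For every $\beta>0$, it lies strictly between the slow rate $N^{-1/2}$ and the fast rate $N^{-1/(2-\beta)}$.

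\subsection{Lower bounds}

The lower bounds hold for the hinge loss $(1-Yf(X))_+$ and a compact convex class of linear functions bounded by $8$ in $L^2$. The outliers are deterministic and have fixed positions. The examples thus lie within the framework of \cite{LLM}.

\begin{Th}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $K\ge3$, $N=nK$, $1\le d\le N$, $\beta\in[0,1]$, $0<\sigma\le\min(1,\tau)$, $0\le o<K/2$ and $1\le x\le K$. Suppose that $\tau\le1$ or $x\ge\log K$. Then there is a problem satisfying Assumption~\ref{ass:B} with $L=1$ and $b=33$, with scales at most $\sigma$ and $\tau$ and with at most $o$ outliers, in which every MOM minimizer satisfies
\[
\cE(\hat f)\ge c\,\Psi
\]
with probability at least $ce^{-x}$ if $o\ge1$, and at least $cN^{-3}e^{-x}$ if $o=0$.
\end{Th}

The law in Theorem~\ref{thm:lower} depends on $N$ and $K$. The next result shows that the exponent $2/3$ is also exact for a fixed law.

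\begin{Th}\label{thm:fixed}
There are constants $c,\Lambda>0$ and one problem with bounded inputs, satisfying Assumption~\ref{ass:B} with $d=2$ and $\beta=1$, such that for all $K\ge3$ and $N=nK$, with probability at least $c$, every MOM minimizer satisfies $\cE(\hat f)\ge cN^{-2/3}$. The data contain one outlier if $K<\Lambda N^{1/3}$, and none otherwise.
\end{Th}

Theorems~\ref{thm:lower} and~\ref{thm:fixed} are proved in Sections~\ref{sec:plower} and~\ref{sec:pfixed}.

\begin{Remark}
Theorem~\ref{thm:rate} is thus sharp at all confidence levels when $o\ge1$ and $\tau\le1$, and for all $o$ and $\tau$ when $x\ge\log N$. Note that $\Psi\ge v$ if $x=K$ or if $\tau\ge\sigma\sqrt n$. So, even for $\beta=1$, the term $\sqrt{K/N}$ in \eqref{eq:slow} cannot be improved at confidence $1-e^{-cK}$, and some dependence on $\tau$ is unavoidable.
\end{Remark}

\begin{Remark}
We do not claim sharpness outside these ranges, and it can fail. Suppose that $o=0$. The median is $1$-Lipschitz for the sup-norm, so $\cE(\hat f)>\delta$ forces some block mean of some $g\in G_\delta$ to deviate from $Pg$ by at least $\delta$. This has probability at most $2K\cR_n(G_\delta)/(n\delta)$. By \eqref{eq:rad} below, the fast rate therefore holds on clean data when $K$ and the confidence level are both fixed. Our results thus do not contradict the simulations of rates in \cite{LLM}, which have no outliers.
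\end{Remark}

\section{Recovering fast rates by recentering}\label{sec:recenter}

The terms $\psi_3,\psi_4,\psi_5$ vanish with $\sigma$. This suggests subtracting the loss of a preliminary estimator, as in the two-step procedure of \cite{MM}. With medians, this can be iterated on the same data, with no tuning parameter other than $K$. Starting from any $\hat f_0\in F$, let
\[
\hat f_{j+1}\in\operatorname*{argmin}_{f\in F}\MOM(\ell_f-\ell_{\hat f_j}).
\]

\begin{Prop}\label{prop:recenter}
Grant Assumption~\ref{ass:L2}. Suppose that $\max\{D(G_\delta)\sqrt{K/N},\,\cR_N(G_\delta)/N\}\le\gamma\delta/300$. Then, with probability at least $1-e^{-\gamma K/18}$, we have $\cE(\hat f_j)\le\max(\delta,2^{-j}\cE(\hat f_0))$ for all $j$.
\end{Prop}

Proposition~\ref{prop:recenter} is proved in Section~\ref{sec:precenter}. Under Assumption~\ref{ass:B}, logarithmically many MOM minimizations give the rate $\psi_1+\psi_2$. For $\beta=1$, this is the rate $(K+d)/N$ known for minmax MOM estimators \cite{CLL}.

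\section{Proofs}\label{sec:proofs}

Unless stated otherwise, $c,C,c_0,C_1,\dots$ are positive absolute constants. We write $P_{B_k}$ for the empirical mean of the \emph{clean} data in $B_k$, and
\[
U_k=(P_{B_k}-P)\ell_{f^*},\qquad V_k(g)=(P_{B_k}-P)g .
\]
The index $k$ is dropped for a generic block. A block is \emph{corrupted} if it contains an outlier.

\subsection{Preliminaries}\label{sec:prelim}

We use the symmetrization and contraction inequalities \cite{LT} freely. For independent processes $H_k$, the quantity $\E\sup_g|\sum_{k\in A}\eps_kH_k(g)|$ is nondecreasing and subadditive in the set $A$. Together with symmetrization, this gives
\begin{equation}\label{eq:sym}
\cR_j(G)\le\Big(1+\frac jM\Big)\cR_M(G),\qquad \E\sup_{g\in G}\Big|\sum_{k\le j}\eps_kV_k(g)\Big|\le\frac2n\cR_{jn}(G).
\end{equation}
The second bound remains true if each $V_k$ is replaced by the contribution to $V_k$ of a fixed part of the block.

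\paragraph{Conditioning on an order statistic.}
Let $Q$ be the distribution function of $U$. Using independent randomization at the atoms of $Q$, attach to each block a uniform variable $\omega_k$ on $[0,1]$ such that $U_k=Q^{-1}(\omega_k)$. The blocks remain i.i.d., and we rank them by $\omega_k$. Given a rank $a$, let $\omega=\omega_{(a)}$ and $q=Q^{-1}(\omega)$. Call the blocks of rank larger than $a$ \emph{upper}, and those of rank smaller than $a$ \emph{lower}.

Given $\omega$ and the two sets of indices, the blocks are independent. The upper ones have the law of a block conditioned on $\omega_k>\omega$, and the lower ones that of a block conditioned on $\omega_k<\omega$. If $\omega\in[1/4,3/4]$, both laws have density at most $4$ with respect to the law of a block, and $|q|\le2v$ by Chebyshev's inequality. Hoeffding's inequality gives
\begin{equation}\label{eq:bulk}
\bP(1/4\le\omega\le3/4)\ge1-2e^{-K/32}\qquad\text{if }3K/8\le a\le K/2+1 .
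\end{equation}
For $a=\kappa$, $\omega$ has the law $\mathrm{Beta}(\kappa,K+1-\kappa)$, so $\E\omega\le1/2$ and $\E(\omega-1/2)^2\le1/(4K)$. Hence
\begin{equation}\label{eq:beta}
\bP(\omega\le3/4)\ge1/3,\qquad \bP(|\omega-1/2|\le K^{-1/2})\ge3/4 .
\end{equation}

The first lemma is a local limit estimate at scale $\tau$. Part (a) is a form of the Kolmogorov--Rogozin inequality.

\begin{Lemma}\label{lem:local}
Let $\sigma>0$, let $S$ be a sum of $n\ge1$ independent copies of $\xi-\E\xi$, and let $J$ be an interval.
\begin{enumerate}
\item[(a)] $\bP(S\in J)\le C(|J|+\tau)/(\sigma\sqrt n)$.
\item[(b)] If $J\subset[-3\sigma\sqrt n,3\sigma\sqrt n]$ and $\tau\le c|J|$, then $\bP(S\in J)\ge c|J|/(\sigma\sqrt n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Normalize so that $\E\xi=0$ and $\sigma\sqrt n=1$. Represent the summands as $(\xi_i+\xi_i')/2+\eps_i(\xi_i-\xi_i')/2$, with all variables independent. Put $a_i=\frac12(\xi_i-\xi_i')I\{|\xi_i-\xi_i'|\le\tau\}$. Let $\mathcal H$ be generated by all $\xi_i,\xi_i'$ and by the signs $\eps_i$ for which $|\xi_i-\xi_i'|>\tau$. Then $S=T+\sum_i\eps_ia_i$, where $T=\E[S|\mathcal H]$ satisfies $\E T^2\le1$.

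The variable $\nu^2=\sum_ia_i^2$ has mean in $[1/4,1/2]$ and variance at most $\tau^2/8$. So $\nu^2\in[1/8,5/8]$ outside an event of probability at most $8\tau^2$. In that case, the Berry--Esseen theorem gives
\[
\big|\bP(S\in J|\mathcal H)-\mathcal N(T,\nu^2)(J)\big|\le2\nu^{-3}\textstyle\sum_i|a_i|^3\le3\tau .
\]
Thus $\bP(S\in J)\le2|J|+3\tau+8\tau^2$. This proves (a), which is trivial for $\tau\ge1$.

In (b) we may assume that $\tau\le1/8$. The event $\{|T|\le2,\ \nu^2\in[1/8,5/8]\}$ then has probability at least $1/2$. On it, the density of $\mathcal N(T,\nu^2)$ is at least an absolute constant $c'$ on $[-3,3]$. Hence $\bP(S\in J)\ge(c'|J|-3\tau)/2$.
\end{proof}

The second lemma is the counting argument of the small ball method \cite{Mendelson}, also used in \cite{LLM}. We need it for counts much smaller than the number of blocks.

\begin{Lemma}\label{lem:count}
Let $H_1,\dots,H_j$ be i.i.d.\ processes indexed by $G$, and let $u,m>0$ satisfy
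\[
\frac{4j}{u^2}\sup_g\E H_1(g)^2+\frac4u\,\E\sup_g\Big|\sum_{k\le j}\eps_kH_k(g)\Big|\le\frac m2 .
\]
With probability at least $1-e^{-m/6}$, for every $g\in G$, fewer than $m$ indices $k$ satisfy $|H_k(g)|\ge u$.
\end{Lemma}

\begin{proof}
The function $\phi(y)=\min(1,(2|y|/u-1)_+)$ is $(2/u)$-Lipschitz, and $I\{|y|\ge u\}\le\phi(y)\le4y^2/u^2$. By symmetrization and contraction, $S=\sup_g\sum_k\phi(H_k(g))$ has mean at most $m/2$. As a supremum of sums of independent $[0,1]$-valued terms, $S$ is self-bounding. Therefore $\bP(S\ge\E S+y)\le\exp(-y^2/(2\E S+2y/3))$ by \cite[Theorem 6.12]{BLM}. Take $y=m/2$.
\end{proof}

Taking $H_k=V_k$, $u=\delta/5$ and $m=\gamma K/3$, and using \eqref{eq:sym}, we obtain the following.

\begin{Lemma}\label{lem:global}
Suppose that $\max\{D(G)/\sqrt n,\ \cR_N(G)/N\}\le\gamma\delta/300$. With probability at least $1-e^{-\gamma K/18}$, for every $g\in G$, fewer than $\gamma K/3$ blocks satisfy $|V_k(g)|>\delta/5$.
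\end{Lemma}

\subsection{Increments of the median of means}

The next proposition is the substitute for the linearity of the empirical mean.

\begin{Prop}\label{prop:incr}
There is an absolute constant $c_0\in(0,1)$ such that the following holds. Let $0<\delta\le v$, $\alpha=\delta/v$ and $G\subset L^2(P)$. Suppose that
\[
\tau\le c_0n\delta,\qquad o\le c_0\alpha K,\qquad D(G)\le c_0\delta\sqrt n,
\]
and that $\cR_M(G)\le c_0\delta\sqrt{\alpha NM}$ for all integers $M\in[\alpha N,N]$. Then, with probability at least $1-4e^{-c_0\alpha K}$,
\begin{equation}\label{eq:incr}
\MOM(\ell_{f^*}+g)>\MOM(\ell_{f^*})+Pg-\delta\qquad\text{for all }g\in G .
\end{equation}
\end{Prop}

\begin{proof}
We may assume that $P\ell_{f^*}=0$. Since $\sigma\le\tau\le c_0\sigma\sqrt n$, we have $n\ge2$. Let $\eta\le1/16$ be an absolute constant fixed in Step 1, and take $c_0\le\eta/2$. We may assume that $\eta\alpha K\ge2$, since otherwise the probability bound is vacuous. Let $m=\lfloor\eta\alpha K\rfloor$, so that $m\ge\eta\alpha K/2\ge o$.

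We condition on the order statistic of rank $a=\kappa-2m\in[3K/8,K/2]$. In view of \eqref{eq:bulk}, we fix $\omega\in[1/4,3/4]$. This also fixes $q$.

\medskip\noindent\emph{Step 1: the median of the oracle.}
Since $U_k>q$ implies $\omega_k>\omega$, an upper block satisfies $U_k\le q+\delta/2$ with conditional probability at least $Q(q+\delta/2)-Q(q)$. By Lemma~\ref{lem:local}(b), this is at least $c_1\alpha$ when $c_0$ is small. Fix $\eta=\min(1/16,c_1/12)$. The number of such upper blocks is binomial with mean at least $c_1\alpha K/2\ge6m$. It is therefore at least $3m$ with probability at least $1-e^{-3m/4}$. In that case at least $a+3m-o\ge\kappa$ uncorrupted blocks satisfy $U_k\le q+\delta/2$, so
\begin{equation}\label{eq:step1}
\MOM(\ell_{f^*})\le q+\delta/2 .
\end{equation}

\noindent\emph{Step 2: reduction to a weighted count.}
Suppose that \eqref{eq:step1} holds and that \eqref{eq:incr} fails for some $g$. Then at least $\kappa-o-a\ge m$ uncorrupted upper blocks satisfy $U_k+V_k(g)\le q-\delta/2$. As $U_k\ge q$ on these blocks, they satisfy
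\begin{equation}\label{eq:cross}
|W_kV_k(g)|\ge\frac\delta2,\qquad\text{where }W_k=\frac{\delta}{\delta+2|U_k-q|}\in(0,1].
\end{equation}
We will rule this out by applying Lemma~\ref{lem:count} to $H_k=W_kV_k$.

\medskip\noindent\emph{Step 3: decoupling the weights.}
In this step $q$ is a fixed number and the $K$ blocks have their unconditioned law. Split each block into two parts of size at least $n/3$, and write $V_k=V_k'+V_k''$ accordingly. For $0<y<1$, the event $W_k>y$ confines $nU_k$ to a fixed interval of length $n\delta/y$. Condition on one part and apply Lemma~\ref{lem:local}(a) to the other. Since $\tau\le n\delta$, we get, for some $C_1\ge1$,
\begin{equation}\label{eq:tail}
\bP(W_k>y\mid\text{either part})\le p(y):=\min(1,C_1\alpha/y).
\end{equation}
Integrating, $\E[W_k^2\mid\text{either part}]\le2C_1\alpha$. Therefore
\begin{equation}\label{eq:second}
\E\big[W^2V(g)^2\big]\le4C_1\alpha\big(\E V'(g)^2+\E V''(g)^2\big)\le4C_1c_0^2\,\alpha\delta^2 .
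\end{equation}

Next write $W_k=\int_0^1I\{W_k>y\}\,dy$, as in the proof of the multiplier inequality \cite[Lemma 2.9.1]{vdVW}. Given all the first parts, the processes $V_k'$ are fixed, and the indicators $I\{W_k>y\}$ are independent with means at most $p(y)$. The Rademacher average is monotone in the set of indices. So it can only increase if we replace these indicators by i.i.d.\ Bernoulli variables of mean $p(y)$, independent of the data. Let $S$ be their sum and let $M=\lceil Np(y)\rceil$. Then $\alpha N\le M\le\min(N,2Np(y))$, and \eqref{eq:sym} gives
\[
\E\sup_g\Big|\sum_{k\le K}\eps_kI\{W_k>y\}V_k'(g)\Big|\le\frac2n\E\,\cR_{nS}(G)\le\frac4n\cR_M(G)\le4c_0\,\delta\alpha K\sqrt{2C_1/y}.
\]
The same bound holds for $V''$. Integrating in $y$,
\begin{equation}\label{eq:radW}
\E\sup_g\Big|\sum_{k\le K}\eps_kW_kV_k(g)\Big|\le16\sqrt{2C_1}\,c_0\,\delta\alpha K .
\end{equation}

\noindent\emph{Step 4: back to the upper blocks.}
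Under the law of an upper block, \eqref{eq:second} holds with an extra factor $4$. The same is true of \eqref{eq:radW}. Indeed, let $h(j)$ be the expectation in \eqref{eq:radW} for $j$ i.i.d.\ blocks with the upper law. Then $h$ is nondecreasing, and averaging the triangle inequality over subsets of size $j\le K$ gives $h(j)\ge(j/K)h(K)$. Among $K$ unconditioned blocks, keep those with $\omega_k>\omega$, and let $S'$ be their number. The left side of \eqref{eq:radW} is at least
\[
\E h(S')\ge(1-\omega)h(K)\ge h(K-a)/4 .
\]
So, for the $K-a$ upper blocks and $u=\delta/2$, the left side of the condition in Lemma~\ref{lem:count} is at most $Cc_0\alpha K$. This is at most $m/2$ if $c_0$ is small enough. Hence, with probability at least $1-e^{-m/6}$, no $g$ satisfies \eqref{eq:cross} on $m$ upper blocks.

The total failure probability is at most $2e^{-K/32}+e^{-3m/4}+e^{-m/6}\le4e^{-c_0\alpha K}$.
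\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}

Let $A=300/\gamma$ and $c\le c_0/(2A)$. We show that $\MOM(\ell_f)>\MOM(\ell_{f^*})$ whenever $\cE(f)>\delta$.

\medskip\noindent\emph{Functions with $\cE(f)>\max(\delta,Av)$.}
Apply Lemma~\ref{lem:global} to $G_\delta$ at level $\delta$. Apply it also to the single function $\ell_{f^*}-P\ell_{f^*}$ at level $Av$. This is allowed because $D=v\sqrt n$ and $\cR_N\le\sigma\sqrt N\le vN$ for this function; if $v=0$, all $U_k$ vanish anyway. With probability at least $1-2e^{-\gamma K/18}$, for each $f$ as above, there are then at least $K-o-2\gamma K/3>K/2$ uncorrupted blocks on which $|V_k(\cL_f)|\le\cE(f)/5$ and $|U_k|\le Av/5$. Hence
\[
\MOM(\ell_f)-\MOM(\ell_{f^*})\ge\tfrac45\cE(f)-\tfrac25Av>0 .
\]
This proves the theorem if $\delta\ge Av$.

\medskip\noindent\emph{Functions with $\delta<\cE(f)\le Av$.}
Now $v>c\delta$, so \eqref{eq:cond} gives $\tau/n+vo/K\le c\delta$. We use the standard peeling argument \cite{Kol}. For each $j\ge0$ with $2^j\delta<Av$, let
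\[
G^j=\{\cL_f:\ 2^j\delta<\cE(f)\le2^{j+1}\delta\},\qquad \delta_j=\min(2^j\delta,v),\qquad \alpha_j=\delta_j/v\ge\alpha .
\]
Each element of $G^j$ is an element of $G_\delta$ multiplied by at most $2^{j+1}$, and $2^{j+1}c\delta\le2Ac\delta_j\le c_0\delta_j$. So Proposition~\ref{prop:incr} applies to $G^j$ at level $\delta_j$. Outside an event of probability $4e^{-c_0\alpha_jK}$, it gives
\[
\MOM(\ell_f)-\MOM(\ell_{f^*})>\cE(f)-\delta_j>0\qquad\text{for all }\cL_f\in G^j .
\]
At most $1+\log_2A$ indices have $\alpha_j=1$, and the others have $\alpha_j=2^j\alpha$. We may assume that $c_0\alpha K\ge1$. The failure probabilities then sum to at most $C(\gamma)e^{-c_0\alpha K}$. \qed

\subsection{Proofs of Theorem~\ref{thm:rate} and Corollary~\ref{cor:opt}}\label{sec:prate}

The centered ball of radius $r$ in a $d$-dimensional subspace of $L^2$ satisfies $\cR_M\le r\sqrt{dM}$, by the Cauchy--Schwarz inequality in an orthonormal basis. By contraction, $\cR_M(\{\cL_f:\cE(f)\le u\})\le2L\sqrt{bu^\beta dM}$. Summing over $u=2^j\delta$, $j\ge0$, with weights $2^{1-j}$ gives the first of the bounds
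\begin{equation}\label{eq:rad}
\cR_M(G_\delta)\le14L\sqrt{b\delta^\beta dM},\qquad D(G_\delta)\le L\sqrt{b\delta^\beta}.
\end{equation}
The second is immediate from Assumption~\ref{ass:B}. Let $\delta=C\Psi$ with $C$ large. The first term of \eqref{eq:cond} is at most $c\delta$ because $\delta\ge C\psi_1$. The second is at most $c\delta$ because $\delta\ge C\psi_2$ (if $\alpha=1$) and $\delta\ge C\psi_3$ (if $\alpha<1$). The third is at most $\psi_4+\psi_5$. Finally $\alpha K\ge x$, because $\delta\ge\psi_4$ and $x\le K$. This proves Theorem~\ref{thm:rate}.

For the corollary, $\gamma=1/6$ is admissible and $\psi_5\le\tau\psi_1$. Up to constants, we may compute the other terms with $\sigma=1$. Then, for every $K$,
\begin{equation}\label{eq:prod}
\psi_1^{2-\beta}\psi_4^2=s^2/N^2,\qquad \psi_3^{3-\beta}\psi_4=sd/N^2 .
\end{equation}
Hence $2\max(\psi_1,\psi_3,\psi_4)^{4-\beta}\ge\delta_*^{4-\beta}$, which is the converse statement. For the stated $K$, we have $\psi_4=s/\sqrt{NK}\le C\delta_*$. If $s^2/(N\delta_*^2)\ge3s$, then $\psi_4\asymp\delta_*$, and \eqref{eq:prod} gives $\psi_1+\psi_3\le C\delta_*$. Otherwise $v\le C\sqrt{s/N}\le C\delta_*$, and we conclude from $\psi_1\le v$ and $\psi_3\le\max(\psi_2,v)$. \qed

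\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:plower}

Let $p=d-1$. Given a random vector $(\xi,\zeta,\Gamma)\in\R\times\R\times\R^p$ and an independent uniform sign $Y$, put $X=-Y(\xi-1,\zeta,\Gamma)$. Let $F$ consist of the linear functions $f_{u,t}=\langle(1,u,t),\cdot\rangle$ with $0\le u\le1$ and $\|t\|_\infty\le u$. The hinge loss of $f_{u,t}$ is
\begin{equation}\label{eq:model}
\ell_{u,t}=\big(\xi+u\zeta+\langle t,\Gamma\rangle\big)_+ .
\end{equation}
In each construction, the expression in parentheses is nonnegative, $\E\Gamma=0$ and $\E\zeta=\delta\in(0,1]$. So $f^*=f_{0,0}$, $\ell_{f^*}=\xi$ and $\cE(f_{u,t})=u\delta$. Assumption~\ref{ass:B} holds with $b=33$ as soon as
\begin{equation}\label{eq:bern}
\E(\zeta+\langle t,\Gamma\rangle)^2\le33\,\delta^\beta\qquad\text{for }\|t\|_\infty\le1 .
\end{equation}

Let $\Lambda$ be a large absolute constant, chosen last. It is enough to obtain an excess risk of order
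\begin{itemize}
\item $\psi_1$ in all cases;
\item $\psi_2$ when $\psi_2\ge\Lambda\psi_1$;
\item $\psi_3$ when $\psi_3\ge\Lambda\max(\psi_1,\psi_2,\psi_4)$;
\item $\psi_4$ when $\psi_4\ge\Lambda\psi_1$;
\item $\psi_5$ when $x\ge\log K$, since $\psi_5\le\psi_1$ if $\tau\le1$.
\end{itemize}
The first three constructions use no outliers and succeed with probability at least $1/2$. For the last two, we first assume that $o\ge1$.

\paragraph{The term $\psi_1$.}
Take $\xi=1$, $\Gamma=0$, $\delta=\psi_1$ and $\zeta=-\delta+16n\delta\chi$, where $\chi$ is Bernoulli with mean $1/(8n)$. Then $\E\zeta=\delta$ and $\E\zeta^2\le\delta^2+32n\delta^2\le33\delta^\beta$. The expected number of blocks in which some $\chi_i$ equals $1$ is at most $K/8$. So, with probability at least $3/4$, more than half of the blocks contain none. Then $\MOM(\ell_{u,t})=1-u\delta$, and every minimizer has $u=1$.

\paragraph{An overfitting lemma.}
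For $\psi_2$ and $\psi_3$ we take $\zeta=\delta$ and $\Gamma=\delta^{\beta/2}\eps e_J$. Here $(e_j)$ is the canonical basis, $\eps$ is a uniform sign, $J$ is uniform on $\{1,\dots,p\}$, and $\xi,\eps,J$ are independent. The left side of \eqref{eq:bern} is then at most $2\delta^\beta$.

\begin{Lemma}\label{lem:overfit}
Fix $m$ blocks, with $168^2m\le p\le mn$. There is $t\in[-1,1]^p$, depending only on the variables $(\eps_i,J_i)$ in these blocks, such that with probability at least $7/8$ more than $m/2$ of these blocks satisfy
$P_{B_k}(\eps t_J)\le-\frac1{28}\sqrt{p/(mn)}$.
\end{Lemma}

\begin{proof}
Let $n_j$ be the number of indices $i$ in these blocks with $J_i=j$. Let $T_j$ be the sum of the corresponding signs, and put $t_j=-\mathrm{sign}(T_j)$. Condition on the $J_i$. By symmetry and Khintchine's inequality, if $J_i=j$, the mean of $\eps_it_j$ is $-\E|T_j|/n_j\le-(3n_j)^{-1/2}$. By Jensen's inequality, the conditional mean of $P_{B_k}(\eps t_J)$ is at most $-(3\bar n_k)^{-1/2}$, where $\bar n_k=n^{-1}\sum_{i\in B_k}n_{J_i}$. The contributions of different values of $j$ are conditionally independent, so the conditional variance is at most $1/n$.

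We have $\E\bar n_k\le1+mn/p\le2mn/p$. By the inequalities of Markov and Chebyshev, outside an event of probability $1/32+1/36\le1/16$,
\[
P_{B_k}(\eps t_J)\le-\sqrt{\frac p{192\,mn}}+\frac6{\sqrt n}\le-\frac1{28}\sqrt{\frac p{mn}} .
\]
Apply Markov's inequality to the number of blocks on which this fails.
\end{proof}

\paragraph{The term $\psi_2$.}
Here $d\ge\Lambda K$. Take $\xi=1$ and $\delta=\psi_2/1600$, so that $\delta<\frac1{28}\delta^{\beta/2}\sqrt{p/N}$. Lemma~\ref{lem:overfit} with $m=K$ gives, with probability at least $7/8$, a vector $t$ with $\MOM(\ell_{1,t})<1$. The map $(u,t)\mapsto\MOM(\ell_{u,t})-1$ is positively homogeneous, so every minimizer has $u=1$.

\paragraph{The term $\psi_3$.}
Take $\xi$ uniform on $[1,1+\sigma]$. Both of its scales are at most $\sigma$, and $U$ has standard deviation $v_0=v/\sqrt{12}$. For an absolute constant $\lambda\ge1$ fixed below, define $\delta\asymp\psi_3$ and $\alpha$ by
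\[
\delta^{3-\beta}=\frac{dv_0}{\lambda^2N},\qquad\alpha=\frac\delta{v_0},\qquad\text{so that}\qquad \delta^{\beta/2}\sqrt{\frac d{\alpha N}}=\lambda\delta .
\]
For fixed $\lambda$, the following limits hold as $\Lambda\to\infty$, uniformly in all the parameters:
\[
n\delta^{2-\beta}=(\delta/\psi_1)^{2-\beta}\to\infty,\qquad \alpha=\lambda^{-2}(\psi_2/\delta)^{2-\beta}\to0,\qquad \alpha K\ge\delta/\psi_4\to\infty .
\]
Since $\delta\le\alpha$, it follows that
\begin{equation}\label{eq:regime}
n\delta\to\infty,\qquad \frac d{\alpha K}=\lambda^2n\delta^{2-\beta}\to\infty,\qquad \frac d{\alpha N}=\lambda^2\delta^{2-\beta}\to0 .
\end{equation}

We first find $t$ such that $\MOM(\ell_{1,t})\le\MOM(\ell_{f^*})-\delta$. Condition on the order statistic of rank $\kappa$. By \eqref{eq:bulk}, $\omega\in[1/4,3/4]$ with probability tending to $1$, and we assume this. Call a block \emph{good} if
\[
U_k+\delta+\delta^{\beta/2}P_{B_k}(\eps t_J)\le q-\delta .
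\]
We need $\kappa$ good blocks. Let $m=\lceil A\alpha K\rceil$, with $A$ fixed below. The \emph{window} consists of the blocks of ranks $\kappa+1,\dots,\kappa+m$. It is independent of the variables $(\eps_i,J_i)$. Let $t$ be given by Lemma~\ref{lem:overfit} for the window; the lemma applies by \eqref{eq:regime}.

Consider a block of rank at most $\kappa$. Given $t$ and all the $U_k$, the variable $\delta^{\beta/2}P_{B_k}(\eps t_J)$ is centered, with variance at most $\delta^\beta/n\le\delta^2$. So the block fails to be good with probability at most $\min(1,16\delta^2/(q-U_k)^2)$. By Lemma~\ref{lem:local}(a), the expected number of these failures given $q$ is at most
\[
1+4K\int_0^1\bP\big(|U-q|<4\delta/\sqrt y\big)\,dy\le C_2\alpha K .
\]
Fix $A=16C_2$. With probability at least $7/8$, there are at most $m/2$ failures.

Now consider the window. By Lemma~\ref{lem:local}(b), for a large absolute constant $C_3$, the number of upper blocks with $U_k\le q+C_3\delta$ is binomial with mean at least $2m$. So, with probability tending to $1$, the whole window satisfies $U_k\le q+C_3\delta$. By Lemma~\ref{lem:overfit}, with probability at least $7/8$, more than $m/2$ of its blocks satisfy
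\[
\delta^{\beta/2}P_{B_k}(\eps t_J)\le-\frac{\delta^{\beta/2}}{28}\sqrt{\frac d{4A\alpha N}}=-\frac{\lambda\delta}{56\sqrt A}.
\]
Fix $\lambda=56\sqrt A\,(C_3+2)$. These blocks are then good. For large $\Lambda$, there are thus $\kappa$ good blocks with probability at least $2/3$.

It remains to exclude small values of $u$. Let $u_0=c_0/(2\lambda)$ and $G=\{\ell_{u,t}-\ell_{f^*}:u\le u_0\}$. This class lies in a space of dimension $d$ and is bounded by $2u_0\delta^{\beta/2}$ in $L^2$. Hence $D(G)\le c_0\delta\sqrt n$ and
\[
\cR_M(G)\le2u_0\delta^{\beta/2}\sqrt{dM}=c_0\delta\sqrt{\alpha NM}.
\]
By Proposition~\ref{prop:incr}, with probability tending to $1$, $\MOM(\ell_{u,t})>\MOM(\ell_{f^*})-\delta$ whenever $u\le u_0$. So, with probability at least $1/2$, every minimizer has excess risk at least $u_0\delta$.

\paragraph{The term $\psi_4$.}
As in \cite{dJM}, the outliers shift the rank of the median, but here they do so only for the good functions. Take $\xi$ uniform on $[1,1+\sigma]$, $\Gamma=0$ and $\zeta=\delta=\eta\psi_4$, with $\eta$ a small absolute constant. Then $\delta\le\sigma$, and $n\delta\ge\eta\Lambda\ge\sigma$ for large $\Lambda$. Replace the first point of each of $B_1,\dots,B_o$ by
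\begin{equation}\label{eq:outlier}
(\xi,\zeta,\Gamma)=(1+H,-H,0),\qquad\text{whose loss is }1+H(1-u),
\end{equation}
with $H=6n\sigma$. Let $q$ be the order statistic of rank $\kappa$, and put $z=\E\xi+q+\delta\le1+2\sigma$. At $u=1$, the outliers do not increase any loss, so $\MOM(\ell_{1,t})\le z$.

For $u\le1/2$, the corrupted blocks have mean at least $1+3\sigma>z$. Let $o'$ be the number of corrupted blocks of rank at most $\kappa$. Let $S$ be the number of upper blocks with $U_k\le q+\delta$. At most $\kappa-o'+S$ blocks have mean at most $z$. Therefore, if $S<o/2\le o'$, every minimizer has $u>1/2$.

The ranks are uniform and independent of the order statistics, and $\kappa\ge K/2$. So $o'$ is independent of $S$ and $\bP(o'\ge o/2)\ge1/2$. Given $\omega\le3/4$, $S$ is binomial with at most $K$ trials. By Lemma~\ref{lem:local}(a), its parameter is at most $C\delta/v$, which is at most $(o+x)/(8K)$ for small $\eta$. If $o\ge x$, Markov's inequality gives $S<o/2$ with conditional probability at least $1/2$. If $o<x$, then $S=0$ with conditional probability at least $(1-x/(4K))^K\ge e^{-x}$. By \eqref{eq:beta}, the total probability is at least $e^{-x}/6$.

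\paragraph{The term $\psi_5$.}
Let $h=n\psi_5=\min(\sigma\sqrt n,\tau)$. Take $\xi=1+h\chi$, where $\chi$ is Bernoulli with mean $1-2^{-1/n}\in[1/(2n),(\log2)/n]$. Then $h^2/(4n)\le\Var(\xi)\le\sigma^2\log2$, and the second scale of $\xi$ is $h\le\tau$. Take $\Gamma=0$ and $\zeta=\delta=h/(2n)$. Put one outlier \eqref{eq:outlier} in $B_1$, with $H=2h$.

Call a block \emph{empty} if all its clean $\chi_i$ vanish, which has probability $1/2$. With probability
\[
2^{-K}\binom{K-1}{\kappa-1}\ge\frac c{\sqrt K}\ge ce^{-x},
\]
$B_1$ and exactly $\kappa-1$ other blocks are empty. Then $\MOM(\ell_{1,t})\le1+\delta$, whereas $\MOM(\ell_{u,t})\ge1+2\delta$ for $u\le1/2$. So every minimizer has $u>1/2$.

\paragraph{The case $o=0$.}
Use the last two constructions with one outlier $z_0$, but make $z_0$ an atom of the law: replace $P$ by $(1-\pi)P+\pi\,\mathrm{Dirac}(z_0)$, with $\pi=c'N^{-3}$. With probability $\pi(1-\pi)^{N-1}\ge cN^{-3}$, the first point comes from the atom and all the others come from $P$. Conditionally on this event, the data are distributed as before.

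It remains to check the assumptions for the new law. Let $\sigma_0^2$ be the variance of $\xi$ under $P$. In both constructions, $\delta\le H\le CN^{3/2}\delta$ and $\delta^2\le12\sigma_0^2$. So $\pi H^2\le\delta^2/100$ for small $c'$. Under the new law, $\delta/2\le\E\zeta\le\delta$ and $\E\zeta^2\le2\delta^2$, which gives \eqref{eq:bern} with $\E\zeta$ in place of $\delta$. The new variance of $\xi$ is at most $\sigma_0^2+\pi H^2\le1.12\,\sigma_0^2\le\sigma^2$. Pairs drawn from $P$ differ by at most $\tau$ and contribute $2(1-\pi)^2\sigma_0^2\ge1.12\,\sigma_0^2$ to $\E(\xi-\xi')^2$. So the second scale is still at most $\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:pfixed}

In \eqref{eq:model}, take $p=1$, $\xi$ uniform on $[1,2]$, $\zeta=1$ and $\Gamma=\eps$, an independent uniform sign. Let $F=\{f_{u,t}:t^2\le u\le1\}$. Then $\ell_{u,t}=\xi+u+t\eps$, $\cE(f_{u,t})=u$ and $\|f_{u,t}-f^*\|_{L^2}^2=u^2+t^2\le2u$.

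Here $v=(12n)^{-1/2}$. In this proof we rescale and write $U_k=(P_{B_k}\xi-3/2)/v$ and $V_k=P_{B_k}\eps/v$. These variables are independent, $\E U^2=1$ and $\E V^2=12$. The clean block means are
\[
3/2+u+v(U_k+tV_k).
\]
Let $Q$ be the distribution function of the rescaled $U$, let $q$ be the order statistic of rank $\kappa$, and let $\omega=Q(q)$.

The density $\rho$ of $U$ is even and log-concave with unit variance, so $\rho\le1$ \cite[Lemma 5.5]{LV}. Hence $\bP(1/4<|U|\le2)\ge1/4$, which gives $\rho(1/4)\ge1/14$. By log-concavity, $\rho(y)\ge14^{-4|y|}\rho(0)$ for $|y|\le1/4$. Thus
\begin{equation}\label{eq:rho}
\rho\ge1/14\ \text{ on }[-1/4,1/4],\qquad |\rho(y)-\rho(0)|\le C|y|\ \text{ on }\R .
\end{equation}

\paragraph{Many blocks: $K\ge\Lambda N^{1/3}$.}
Let $r=aN^{-1/3}$, where $a\le1/8$ is a small absolute constant. Put $s=\sqrt{Kr}\ge\sqrt{a\Lambda}$ and $h=s/K=r/s$. We choose $\Lambda$ last, so $s$ and $K$ are as large as we wish. Condition on $q$, with $|\omega-1/2|\le K^{-1/2}$. This event has probability at least $3/4$ by \eqref{eq:beta}, and it implies $|q|\le14K^{-1/2}$ by \eqref{eq:rho}.

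For $j=1,2$ and $|t|\le r$, let
\[
S_j(t)=\#\{k:\ U_k+tV_k\le q-jh\},\qquad \Delta=Q(q-jh-tV)-Q(q).
\]
A lower block is counted in $S_j(t)$ with probability $1-\E\Delta_-/\omega$, and an upper block with probability $\E\Delta_+/(1-\omega)$. We have $\E|\Delta|\le Cr$. By \eqref{eq:rho} and $\E V=0$, we also have $\E\Delta=-jh\rho(0)+O(|q|r+r^2)$. Both $(\kappa-1)/\omega$ and $(K-\kappa)/(1-\omega)$ equal $K+O(\sqrt K)$. Therefore
\[
\E S_j(t)=\kappa-j\rho(0)s+O(\sqrt K\,r+Kr^2+1)=\kappa-j\rho(0)s+O(\sqrt a\,s+1),
\]
where we used $r\le a$ and $Kr^3\le a^3$. Fix $a$ small enough that, for large $s$,
\[
\E S_1(t)\le\kappa-s/30\quad\text{for all }|t|\le r,\qquad \E S_2(r)\ge\kappa-3s .
\]

The Paley--Zygmund inequality gives $\bP(V\le-2)\ge2/27$. On this event, $\Delta\ge r/14$ for $j=2$ and $t=r$. So each upper block is counted in $S_2(r)$ with probability between $cr$ and $1/2$. Thus $S_2(r)$ is a sum of independent indicators with variance at least $cs^2$. By the Berry--Esseen theorem, $\bP(S_2(r)\ge\kappa)\ge c_*$ for large $s$, where $c_*>0$ is absolute.

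Let $0<\eta<1$. The functions $I\{U+tV\le q-h\}-I\{U\le q\}$, $|t|\le\eta r$, form a VC class of bounded index. They have the envelope $I\{|U-q|\le h+\eta r|V|\}$, whose mean is at most $C(h+\eta r)$ under both conditional laws. For such a class, the expected supremum of a centered sum of at most $K$ i.i.d.\ terms is at most $C\sqrt K$ times the $L^2$-norm of the envelope \cite[Theorems 2.6.7 and 2.14.1]{vdVW}. Applying this to the lower and to the upper blocks,
\[
\E\sup_{|t|\le\eta r}|S_1(t)-\E S_1(t)|\le C\sqrt{s+\eta s^2}.
\]
Fix $\eta$ small and then $\Lambda$ large. By Markov's inequality, with probability at least $1-c_*/2$, we have $S_1(t)<\kappa$ for all $|t|\le\eta r$.

Finally, $vh=\sqrt{r/(12N)}\ge r^2$. So, with conditional probability at least $c_*/2$,
\[
\MOM(\ell_{r^2,r})\le\tfrac32+r^2+v(q-2h)\le\tfrac32+v(q-h)<\MOM(\ell_{u,t})\qquad\text{whenever }|t|\le\eta r .
\]
Every minimizer then has $u\ge t^2>\eta^2a^2N^{-2/3}$.

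\paragraph{Few blocks: $K<\Lambda N^{1/3}$.}
Let $\delta=\eta'N^{-2/3}$, with $\eta'$ small. Replace one point of $B_1$ by $(\xi,\zeta,\Gamma)=(1+8n,-8n/\delta,0)$. Its loss at $(u,t)=(\delta,0)$ is $1$, so
\[
\MOM(\ell_{\delta,0})\le z:=3/2+vq+\delta\le3 .
\]
For $u\le\delta/2$, the mean of $B_1$ exceeds $z$. An uncorrupted upper block can have mean at most $z$ only if $U_k\le q+\delta/v+\sqrt\delta\,|V_k|$. Given $\omega\le3/4$, the expected number of upper blocks satisfying this inequality is at most
\[
4K\big(\delta/v+\sqrt{12\delta}\big)\le4\sqrt{12}\,\big(\eta'\sqrt\Lambda+\Lambda\sqrt{\eta'}\big)\le1/2 .
\]
Independently, $B_1$ has rank at most $\kappa$ with probability at least $1/2$. By \eqref{eq:beta}, with probability at least $1/12$, fewer than $\kappa$ blocks have mean at most $z$ whenever $u\le\delta/2$. Every minimizer then has $u>\delta/2$. \qed

\subsection{Proof of Proposition~\ref{prop:recenter}}\label{sec:precenter}

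Work on the event of Lemma~\ref{lem:global} for $G_\delta$, and put $e(f)=\max(\delta,\cE(f))/5$. For any $f,f'\in F$, more than $K/2$ uncorrupted blocks satisfy both $|V_k(\cL_f)|\le e(f)$ and $|V_k(\cL_{f'})|\le e(f')$. Hence
\begin{align*}
\cE(\hat f_{j+1})-\cE(\hat f_j)-e(\hat f_{j+1})-e(\hat f_j)&\le\MOM(\ell_{\hat f_{j+1}}-\ell_{\hat f_j})\\
&\le\MOM(\ell_{f^*}-\ell_{\hat f_j})\le-\cE(\hat f_j)+e(\hat f_j).
\end{align*}
So $\cE(\hat f_{j+1})\le e(\hat f_{j+1})+2e(\hat f_j)$, which implies $\cE(\hat f_{j+1})\le\max(\delta,\cE(\hat f_j)/2)$. \qed

\end{document}
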